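# A short proof of multiplicity for non-Abelian Chern–Simons–Higgs vortices, in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Tarantello proved that the $SU(N+1)$ Chern–Simons–Higgs system on a flat torus has at least two solutions for large coupling when $N=3,4,5$. We give a short, self-contained proof that works for every $N$, and for every simple Lie algebra. The first solution minimizes the action on a sublevel set of the potential. The second is a mountain pass. The Palais–Smale condition, which Han and Tarantello left open for $N\ge 6$, follows from one bounded test function.

## 1. Introduction

Let $\Omega$ be a flat two-dimensional torus, that is, a doubly periodic domain. Given $\lambda>0$ and vortex points $p_{is}\in\Omega$, repeated according to multiplicity, consider

$$
\Delta u_i=\lambda\Big(\sum_{j,k=1}^N K_{kj}K_{ji}e^{u_j+u_k}-\sum_{j=1}^N K_{ji}e^{u_j}\Big)+4\pi\sum_{s=1}^{n_i}\delta_{p_{is}},\qquad i=1,\dots,N. \tag{1}
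$$

Some of the $n_i$ may be zero, but we assume that there is at least one vortex. This is also needed in [HT2], and without it the solution is unique (Remark 2).

The main example is the Cartan matrix of $SU(N+1)$, which has $K_{ii}=2$, $K_{i,i\pm1}=-1$ and all other entries zero. It is symmetric and positive definite, and

$$
(K^{-1})_{ij}=\frac{\min(i,j)\,(N+1-\max(i,j))}{N+1}>0 .
$$

### Previous results

For large $\lambda$ the following was known.

- For $N=1$, Caffarelli and Yang [CY] found one solution and Tarantello [Ta] found a second.
- For $SU(3)$, Nolasco and Tarantello [NT] found two solutions. Han and Tarantello [HT1] extended this to more general $2\times2$ matrices.
- One solution was obtained for every $SU(N+1)$ by Han and Yang [HY], and for every simple Lie algebra by Han, Lin and Yang [HLY].
- Han and Tarantello [HT2, Theorem 1] obtained two solutions for $SU(N+1)$ with $N=3,4,5$.

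To my knowledge, [HT2] contains the only previous proof of the last result. It solves $N$ coupled integral constraints for the mean values of the unknowns, using degree theory and an analysis of tridiagonal determinants. It then takes the constrained minimizer constructed in [HY] and shows by a Hessian computation that it is a local minimizer of the action. Finally, it proves the Palais–Smale condition by an induction over weighted partial sums of the unknowns, with separate computations for $N=4$ and $N=5$. That induction uses a numerical inequality which fails for $N\ge6$.

### What is new

**Theorem.** *Let $N\ge1$, and let $K$ be a symmetric positive definite $N\times N$ matrix whose inverse has positive entries. Let $I$ be the action functional (3) of the system (1).*

*(a) For every $\lambda>0$, $I$ satisfies the Palais–Smale condition.*

*(b) There is $\lambda_1>0$ such that, for every $\lambda>\lambda_1$, the system (1) has at least two distinct solutions. One is given by a local minimizer of $I$, and the other by a mountain-pass critical point at a strictly higher level.*

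This contains [HT2, Theorem 1] and removes the restriction $N\le5$. A shift of the unknowns extends it to non-symmetric Cartan matrices (Remark 1).

The proof uses no constraint equations, degree theory, induction or case distinction, and no theorem from the papers above. An elementary coercivity estimate (Lemma 1) gives the first solution and the mountain-pass geometry together. The same estimate bounds Palais–Smale sequences, once a single test function has ruled out concentration (Lemma 2). The functional is the one used in [HY, HLY, HT2], and the plan of finding a local minimum and then a mountain pass goes back to [Ta, NT].

Besides the Poincaré inequality, Rellich's theorem and elliptic regularity, we use two textbook facts.

**(E)** For $1\le p<\infty$, the map $f\mapsto e^f$ from $H^1(\Omega)$ to $L^p(\Omega)$ is $C^1$ and takes weakly convergent sequences to strongly convergent ones. This is the usual consequence of Trudinger's inequality [Tr; Au, Chapter 2].

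**(MP)** Let $I$ be a $C^1$ functional on a Hilbert space. Assume the Palais–Smale condition: every sequence along which $I$ is bounded and $I'\to0$ has a convergent subsequence. Let $\beta=\inf_\gamma\max_\gamma I$, where $\gamma$ ranges over the paths joining two given points $w$ and $\tilde w$. If $\beta>\max\{I(w),I(\tilde w)\}$, then $\beta$ is a critical value. This is the mountain-pass theorem [AR; Wi, Chapter 2].

## 2. The functional and a coercivity estimate

Dilating $\Omega$ only rescales $\lambda$, so we assume $|\Omega|=1$. Integrals are over $\Omega$ unless indicated, and $\bar f=\int f$. The letters $c,C$ denote positive constants that may change from line to line.

Put $\mathbf 1=(1,\dots,1)$, $n=(n_1,\dots,n_N)$, and

$$
r=K^{-1}\mathbf 1,\qquad b=4\pi K^{-1}n .
$$

By our assumptions, all $r_i$ and all $b_i$ are positive.

Let $g_i$ solve

$$
\Delta g_i=4\pi\sum_{s=1}^{n_i}\delta_{p_{is}}-4\pi n_i . \tag{2}
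$$

Near a point $p$ that occurs $\ell$ times in the sum, $g_i-2\ell\log|x-p|$ is smooth. Hence $g_i\in W^{1,1}(\Omega)$, and $h_i=e^{g_i}$ is smooth and vanishes exactly at $p_{i1},\dots,p_{in_i}$. We choose the additive constant in $g_i$ so that $h_i\le1$.

Let $H=H^1(\Omega;\mathbb R^N)$, with its usual norm $\|\cdot\|$. For $v\in H$ write

$$
u_i=g_i+v_i,\qquad U_i=e^{u_i}=h_ie^{v_i},\qquad S=\sum_iU_i,\qquad F_i(U)=U_i\big((KU)_i-1\big).
$$

Then (1) becomes $K^{-1}\Delta v=\lambda F(U)+b$. Set $a(v,\psi)=\sum_{i,j}(K^{-1})_{ij}\int\nabla v_i\cdot\nabla\psi_j$ and

$$
I=J+\lambda P,\qquad J(v)=\tfrac12a(v,v)+b\cdot\bar v,\qquad P(v)=\tfrac12\int (U-r)\cdot K(U-r)\ge0. \tag{3}
$$

By (E), $P$ is weakly sequentially continuous and $I$ is $C^1$, with

$$
I'(v)\psi=a(v,\psi)+\int\big(\lambda F(U)+b\big)\cdot\psi . \tag{4}
$$

Critical points $v$ of $I$ are smooth by elliptic regularity, and they give solutions $u=g+v$ of (1).

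The functional $I$ is unbounded below. However, it is coercive on each of the sets

$$
X_\eta=\big\{v\in H:\ |\{U_i\ge\eta\}|\ge\eta\ \text{ for every } i\big\},\qquad 0<\eta<1 .
$$

**Lemma 1.** *On $X_\eta$ we have $I(v)\ge J(v)\ge c\|v\|-C$, where $c$ and $C$ depend on $\eta$ but not on $\lambda$.*

*Proof.* Since $h_i\le 1$, we have $v_i\ge\log\eta$ on a set of measure at least $\eta$. Averaging over this set and using the Poincaré inequality gives

$$
\bar v_i\ge\log\eta-\eta^{-1}\int|v_i-\bar v_i|\ge-C(1+\|\nabla v\|_2).
$$

Thus $\bar v_i\ge|\bar v_i|-2C(1+\|\nabla v\|_2)$. Since $K^{-1}$ is positive definite and every $b_i>0$,

$$
J(v)\ge c\|\nabla v\|_2^2+\sum_ib_i|\bar v_i|-C(1+\|\nabla v\|_2)\ge c\|v\|-C. \qquad\square
$$

## 3. The Palais–Smale condition

In this section $\lambda>0$ is fixed. Constants may depend on $\lambda$, but not on $v$ or on the parameter $T$.

**Lemma 2.** *For every $v\in H$ and $T\ge1$, with $\varepsilon=\|I'(v)\|_{H^*}$,*

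$$
\int_{\{S>T\}}S^2\le2\int\frac{S^3}{T+S}\le C\Big(\frac1T+\varepsilon+\varepsilon^2\Big).
$$

*Proof.* The first inequality is clear. Both sides of the second are continuous in $v\in H$ by (E), so we may assume that $v$ is smooth. We test (4) with $\psi=K\varphi$, where

$$
\varphi_i=\frac{U_i}{T+S}.
$$

The functions $\varphi_i$ are smooth and nonnegative, and $\sigma:=\sum_i\varphi_i<1$. Since $\varphi_i$ vanishes at every $p_{is}$, equation (2) gives $\int\nabla g_i\cdot\nabla\varphi_i=4\pi n_i\int\varphi_i$. Using also $Kb=4\pi n$, we obtain

$$
I'(v)(K\varphi)=\int\sum_i\nabla u_i\cdot\nabla\varphi_i+\lambda\int\frac{F(U)\cdot KU}{T+S}. \tag{5}
$$

We bound both integrands from below, away from the finitely many vortex points.

For the first, put $\xi=\sum_j\varphi_j\nabla u_j$. Then $\nabla\varphi_i=\varphi_i(\nabla u_i-\xi)$ and $\sum_i\nabla\varphi_i=(1-\sigma)\xi$. Writing $\nabla u_i=(\nabla u_i-\xi)+\xi$ and using $\varphi_i\ge\varphi_i^2$, we get

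$$
\sum_i\nabla u_i\cdot\nabla\varphi_i=\sum_i\varphi_i|\nabla u_i-\xi|^2+(1-\sigma)|\xi|^2\ge|\nabla\varphi|^2. \tag{6}
$$

For the second, the Cauchy–Schwarz inequality gives $(U\cdot KU)^2\le S\sum_iU_i(KU)_i^2$. Moreover $cS^2\le U\cdot KU\le CS^2$, because $K$ is positive definite and $U_i\ge0$. Hence

$$
F(U)\cdot KU=\sum_iU_i(KU)_i^2-U\cdot KU\ge\frac{(U\cdot KU)^2}{S}-U\cdot KU\ge cS^3-C. \tag{7}
$$

Insert (6) and (7) into (5). Since $|\varphi|\le1$,

$$
\|\nabla\varphi\|_2^2+c\int\frac{S^3}{T+S}-\frac CT
\le\varepsilon\|K\varphi\|
\le C\varepsilon(1+\|\nabla\varphi\|_2)
\le\|\nabla\varphi\|_2^2+C(\varepsilon+\varepsilon^2).
$$

Cancelling $\|\nabla\varphi\|_2^2$ proves the lemma. $\square$

The vector $\varphi$ is the gradient of the convex function $u\mapsto\log(T+\sum_i e^{u_i})$, and (6) is the familiar fact that the Hessian of this function lies between $0$ and the identity. The lemma is an integral version of the classical idea of bounding a Higgs field by computing the Laplacian of its squared norm [JT]. Here $S$ plays the role of the squared norm.

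**Proof of part (a).** We first show that, if $T$ is large and $\eta=T^{-3}$, then

$$
\|I'(v)\|_{H^*}\le\eta\quad\Longrightarrow\quad v\in X_\eta. \tag{8}
$$

Suppose that $\|I'(v)\|_{H^*}\le\eta$ but $|\{U_i\ge\eta\}|<\eta$ for some $i$. Testing (4) with the $i$-th constant unit vector gives

$$
b_i\le\eta+\lambda\int|F_i(U)|\le\eta+C\int U_i(1+S).
$$

Split the last integral into three parts.

- On $\{S>T\}$ the integrand is at most $2S^2$. By Lemma 2, this part is at most $C/T$.
- On $\{S\le T,\ U_i<\eta\}$ the integrand is at most $2T\eta$. This part is at most $2/T^2$.
- The set $\{S\le T,\ U_i\ge\eta\}$ has measure less than $\eta$, and there the integrand is at most $2T^2$. This part is at most $2/T$.

So $0<\min_j b_j\le C/T$, which is false for large $T$. This proves (8).

Now let $I(v^k)$ be bounded and $I'(v^k)\to0$. By (8), $v^k\in X_\eta$ for large $k$, so $(v^k)$ is bounded in $H$ by Lemma 1. Along a subsequence, $\psi^k=v^k-v$ tends to $0$ weakly in $H$ and strongly in $L^2$, for some $v\in H$. The corresponding functions $F(U^k)$ are bounded in $L^2$ by (E). Therefore

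$$
a(\psi^k,\psi^k)=I'(v^k)\psi^k-a(v,\psi^k)-\int\big(\lambda F(U^k)+b\big)\cdot\psi^k\longrightarrow0,
$$

and $v^k\to v$ in $H$. $\square$

## 4. The two solutions

**Proof of part (b).**

*Step 1: a barrier.* Let $\eta=\frac12\min\{1,r_1,\dots,r_N\}$. Where $U_i<\eta$ we have $|U_i-r_i|>\eta$, so

$$
|\{U_i<\eta\}|\le\eta^{-2}\int(U_i-r_i)^2\le C\,P(v).
$$

Fix $\rho>0$ with $C\rho\le\frac12$. Then $M=\{v\in H:P(v)\le\rho\}$ is contained in $X_\eta$.

For $\tau>0$ define $z^\tau\in H$ by $z_i^\tau=\log\big(r_i/(h_i+\tau)\big)$. The corresponding functions $U_i=r_ih_i/(h_i+\tau)$ tend to $r_i$ boundedly and almost everywhere as $\tau\to0$. Hence $P(z^\tau)\to0$, and we can fix $z=z^\tau$ with $P(z)\le\rho/2$.

By Lemma 1, $m=\inf_MJ$ is finite. None of $\rho$, $z$, $m$ depends on $\lambda$. For

$$
\lambda>\lambda_1:=1+\frac{2\,(J(z)-m)}{\rho}
$$

we therefore have

$$
I(z)\le J(z)+\frac{\lambda\rho}2<m+\lambda\rho\le I(v)\qquad\text{whenever }P(v)=\rho. \tag{9}
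$$

*Step 2: the local minimizer.* The set $M$ is weakly sequentially closed. The functional $I$ is weakly sequentially lower semicontinuous, and it is coercive on $M$ by Lemma 1. So $I$ attains its minimum over $M$ at some $w$. Since $I(w)\le I(z)$, (9) forces $P(w)<\rho$. Thus $w$ is an interior point of $M$. It is therefore a local minimizer of $I$ in $H$, and a critical point.

*Step 3: the mountain pass.* As $t\to+\infty$, $P(w-t\mathbf 1)$ stays bounded, while $J(w-t\mathbf 1)=J(w)-t\sum_ib_i\to-\infty$. Fix $\tilde w=w-t\mathbf 1$ with $I(\tilde w)<I(w)$. Then $\tilde w\notin M$, so every path from $w$ to $\tilde w$ meets $\{P=\rho\}$. By (9), the mountain-pass level satisfies

$$
\beta\ge m+\lambda\rho>I(w)>I(\tilde w).
$$

By part (a) and (MP), $I$ has a critical point at level $\beta$. It differs from $w$ because $\beta>I(w)$. $\square$

## 5. Remarks

**1. All simple Lie algebras.** Suppose, as in [HLY], that $K^{\mathsf T}=DG$, where $D=\operatorname{diag}(d_1,\dots,d_N)$ with $d_i>0$, and $G$ is symmetric and positive definite with entrywise positive inverse. Every Cartan matrix of a simple Lie algebra has this form; for the positivity of the inverse see [LT].

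The matrix $B=DGD$ satisfies the hypotheses of the Theorem. With $\tilde u_j=u_j-\log d_j$ we have $K_{ji}e^{u_j}=B_{ij}e^{\tilde u_j}$. So $u$ solves (1) with matrix $K$ exactly when $\tilde u$ solves (1) with matrix $B$. Hence (1) has at least two solutions for large $\lambda$ for every simple Lie algebra.

**2. One vortex is necessary.** If $n=0$, then $b=0$. Testing (4) at a solution with $\psi=KU-\mathbf 1$ gives

$$
\sum_i\int U_i\Big(|\nabla u_i|^2+\lambda\big((KU)_i-1\big)^2\Big)=0 .
$$

So the only solution is $U\equiv r$.

**3. Behavior of the first solution.** For every small $\tau$, the minimizer $w=w_\lambda$ satisfies

$$
m+\lambda P(w_\lambda)\le I(w_\lambda)\le J(z^\tau)+\lambda P(z^\tau).
$$

Divide by $\lambda$, let $\lambda\to\infty$, and then let $\tau\to0$. This gives $P(w_\lambda)\to0$, that is, $e^{u_i}\to r_i$ in $L^2(\Omega)$. So the first solution has the same limit as those constructed in [HY, HLY].
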